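\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Reduced eigenstates of free groups]{Uniqueness and finiteness of reduced pure eigenstates for elements of the
free group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that an irreducible element of the complex group algebra of a finitely generated free group
lies in the left kernel of at most one state of the reduced $C^*$-algebra. An arbitrary nonzero element lies in the left
kernel of no more pure states than it has irreducible factors, and its factorizations determine exactly which states
occur. This proves two conjectures of Paschke: uniqueness of the reduced eigenstate for a linear combination of the
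generators at every point of the spectrum, and finiteness of the set of reduced pure eigenstates in general.
\end{abstract}

\maketitle

\section{Statement of main result}\label{summary}

Throughout, $G$ is free with basis $u_1,\ldots,u_n$, where $2\le n<\infty$, and $R=\C G$ is regarded as a subalgebra of
$C^*_r(G)$. For $Y$ in $R$, let $\Sigma(Y)$ be the set of states $\phi$ of $C^*_r(G)$ with $\phi(Y^*Y)=0$. This set is
nonempty exactly when $Y$ is \emph{singular}, meaning not invertible in $C^*_r(G)$. An \emph{atom} is a nonzero nonunit
of $R$ that is not a product of two nonunits. Every nonzero nonunit of $R$ is a product of atoms. Atoms $p$ and $q$ are
\emph{similar} if the left modules $R/Rp$ and $R/Rq$ are isomorphic.

\begin{thm}\label{main}
(a) If $p$ is a singular atom, then $\Sigma(p)$ consists of a single state, and this state is pure. Write $\pi_p$ for
its representation and $\xi_p$ for its cyclic vector. For singular atoms $p$ and $q$, the representations $\pi_p$ and
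$\pi_q$ are unitarily equivalent if and only if $p$ and $q$ are similar.

(b) Let $0\ne Y\in R$, and let $\pi$ be an irreducible representation of $C^*_r(G)$. Then $\dim\ker\pi(Y)\le1$. The
kernel is nonzero if and only if $\pi\cong\pi_p$ for some factorization $Y=CpZ$ in $R$ in which $p$ is a singular atom
and $Z$ is invertible in $C^*_r(G)$. For such a factorization, $\ker\pi_p(Y)$ is spanned by $\pi_p(Z)^{-1}\xi_p$.

(c) Let $Y$ be nonzero and singular, and write it in any way as a product $p_1\cdots p_r$ of atoms. Then $\Sigma(Y)$ is
a finite dimensional simplex whose vertices are the pure states it contains. The number of vertices is at most the number
of similarity classes of singular atoms among $p_1,\ldots,p_r$.
\end{thm}

For elements supported on the generators and their inverses this gives the following.

\begin{thm}\label{linear} Let $X=\sum_i(c_iu_i+d_iu_i^{-1})$ be nonzero, with complex coefficients. Assume either that
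all $d_i$ vanish, or that at least two of the generators are involved in $X$. Then for every $\lambda$ in the spectrum
of $X$ in $C^*_r(G)$, the set $\Sigma(X-\lambda)$ consists of exactly one state.
\end{thm}

\section{Introduction}\label{intro}

Following \cite{P2}, we call a unitary representation of $G$ \emph{reduced} when it extends to $C^*_r(G)$, and we call the
members of $\Sigma(X-\lambda)$ the reduced $\lambda$-eigenstates of $X$. The space of a representation is treated as a
left $R$-module, so we usually write $Y\xi$ for $\pi(Y)\xi$. A \emph{module map} is an $R$-linear map, with no continuity
assumed, and $\Hom$ refers to module maps. An \emph{intertwiner} is a bounded module map between Hilbert spaces.

Paschke conjectured in \cite{P1} that $\Sigma(Y)$ contains only finitely many pure states whenever $Y\neq0$. He verified
this for polynomials in a single generator, and for $u_1+\cdots+u_n-\lambda$ with $|\lambda|=\sqrt n$. In \cite{P2} he
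constructed an explicit reduced pure $\lambda$-eigenstate of $\sum c_iu_i$ for positive $c_i$ and positive $\lambda$
interior to the spectrum. He proved uniqueness on the boundary circles of the spectrum and conjectured it elsewhere. Kuhn
and Steger \cite{KS03} proved uniqueness for $\sum c_i(u_i+u_i^{-1})$, with $c_i>0$, at the endpoints of the spectrum. We
know of no earlier result that covers the interior of the spectrum in either family.

Theorem \ref{main}(c) proves the conjecture of \cite{P1}. Theorem \ref{linear} proves the conjecture of \cite{P2}, so the
state written down there is the only reduced eigenstate. It also extends the result of \cite{KS03} to the whole spectrum
and to complex coefficients. Two further questions from \cite{P1} and \cite{P2} are answered in Section \ref{further}.

The proof turns the problem into algebra by means of an automatic continuity theorem. Let $Y$ be a $k\times k$ matrix over
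$R$, acting on the right on the module $R^k$ of rows. For any left module $K$,
\begin{equation}\label{hom}
\Hom(R^k/R^kY,K)=\{\xi\in K^k: Y\xi=0\}.
\end{equation}
A \emph{torsion module} is a module isomorphic to $R^k/R^kY$ for some square matrix $Y$ that is injective on
$\ell^2(G)^k$. By a theorem of Linnell \cite{Linnell} these are the torsion modules of Cohn \cite{Cohn}, and they include
$R/RY$ for every nonzero $Y$ in $R$. The facts we need about them are collected in the appendix. We will prove (Theorem
\ref{auto}) that a module map from a torsion submodule of one reduced representation into another reduced representation
is always bounded.

Section \ref{bdry} shows that the solutions of $Y\xi=0$ in a boundary representation lie in certain finite dimensional
subspaces, which we call systems. Section \ref{cont} proves automatic continuity for the module generated by a system.
Section \ref{pure} passes to general torsion modules and proves Theorem \ref{main}, along with a version for matrices.

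Several ingredients come from earlier work. Our systems are concrete copies of the matrix systems of Kuhn and Steger
\cite{KS04}, and the modules they generate are their spaces of multiplicative functions. Lemma \ref{PF} is a
Perron--Frobenius statement of the kind proved in \cite{KS04}. The twin of a system and equation \eqref{Qeq} below are due
to Kuhn, Saliani and Steger \cite{KSS2,KSS3}, who use them to settle irreducibility and equivalence for multiplicative
representations. The latter part of the proof of Lemma \ref{minimal} is close to their work. Our addition is that this
structure is forced on every module map into every reduced representation. The map $\Gamma$ in Proposition \ref{finite} is
modeled on the isometric dilation of a row contraction, due to Frazho, Bunce and Popescu (see \cite{Popescu}). The tactic of
building an $\ell^2$ solution and then invoking Linnell's theorem is used in \cite{P1,P2}. Lemma \ref{square} adapts the
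argument of Bergman and Cohn showing that factor lattices in free algebras are distributive \cite[Chapter 4]{Cohn}.

\section{Boundary representations}\label{bdry}

Let $A=\{u_1^{\pm1},\ldots,u_n^{\pm1}\}$. In this section and the next, the letters $a,b,c$ range over $A$. Let $\Omega$ be
the compact space of infinite reduced words, and $\Omega(s)$ the set of those that begin with $s$. By a \emph{boundary
representation} we mean a Hilbert space $H$ carrying a unital $*$-representation of $C(\Omega)\rtimes_rG$. This algebra
contains $C^*_r(G)$, so a boundary representation is reduced. Conversely, by extending states one sees that each reduced
representation is a $G$-subrepresentation of a boundary representation. Write $P_s$ for the projection given by the
indicator function of $\Omega(s)$. Then
\begin{equation}\label{proj}
\sum_aP_a=1,\qquad a^{-1}P_a=(1-P_{a^{-1}})a^{-1},\qquad sP_as^{-1}=P_{sa}\ \text{ if }|sa|=|s|+1 .
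\end{equation}

A \emph{system} in $H$ is a finite dimensional subspace $V$ such that $P_aV\subseteq V$ and $a^{-1}P_aV\subseteq V$ for
every $a$. Put $V_a=P_aV$, and let $T_{ba}:V_a\to V_b$ be the restriction of $P_ba^{-1}$. Thus
$$T_{a^{-1}a}=0,\qquad \sum_bT_{ba}^*T_{ba}=1 .$$
We also set
$$V(a)=V_a\oplus aV_{a^{-1}}\subseteq V,\qquad D_a=V\ominus V(a).$$
For $s\ne1$ let $\ell(s)$ be the last letter of $s$. If $s=s'a$ with $a=\ell(s)$, put $V_s=s'V_a\subseteq P_sH$. For
$N\geq1$ let $L_N(V)=\bigoplus_{|s|=N}V_s$, an orthogonal sum.

\begin{lem}\label{present} Let $V$ be a system.

(a) The module $RV$ is the increasing union of the $L_N(V)$, and it is the algebraic direct sum of the mutually orthogonal
subspaces $V$ and $sD_{\ell(s)^{-1}}$ $(s\neq1)$. Its closure is invariant under $C(\Omega)$.

(b) A linear map $\theta$ from $V$ to a left module $K$ extends to a module map on $RV$ if and only if
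\begin{equation}\label{rel}
a^{-1}\theta v=\theta(a^{-1}v)\qquad(a\in A,\ v\in V_a).
\end{equation}
In particular, $RV$ is presented by a square matrix of size $\dim V$.
\end{lem}

\begin{proof} Let $M$ be the quotient of the free module $R\otimes V$ by the relations
$$1\otimes v=\sum_{b\ne a^{-1}}a\otimes T_{ba}v\qquad(v\in V_a).$$
Attach to $s\otimes v$, for $v$ in $V_a$, the edge from $s$ to $sa$ in the Cayley tree. The relation replaces this term by
terms attached to the edges that continue it without backtracking. After $|s|$ such steps all the edges point away from
$1$, and they remain so afterwards. Hence each element of $M$ can be written as $\sum s\otimes v_{sa}$, with $v_{sa}\in V_a$
and with $sa$ running over the reduced words of one length $N$. Its image $\sum sv_{sa}$ in $H$ lies in $L_N(V)$ and has
mutually orthogonal terms. So $M\to RV$ is an isomorphism, which gives (b), and $RV=\bigcup_NL_N(V)$.

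Let $a=\ell(s)$. Applying $s$ to $V\ominus V_{a^{-1}}=a^{-1}V_a\oplus D_{a^{-1}}$ gives
$$\bigoplus_{b\ne a^{-1}}V_{sb}=V_s\oplus sD_{a^{-1}} .$$
Since $L_1(V)=V$, the decomposition in (a) follows. Finally, $P_t$ preserves $L_N(V)$ when $N\ge|t|$.
\end{proof}

\begin{prop}\label{finite} Let $Y$ be a $k\times k$ matrix over $R$ that is injective on $\ell^2(G)^k$. If $H$ is a boundary
representation and $\xi\in H^k$ satisfies $Y\xi=0$, then some system in $H$ contains all the entries of $\xi$.
\end{prop}

\begin{proof} Let $d$ bound the lengths of the words occurring in $Y$. Let $X$ be the span of the vectors $s\xi_j$ with
$|s|\le d$, and put $V=\bigoplus_aP_aX\supseteq X$. The projection $E$ onto $V$ commutes with each $P_a$. Define maps on $V$ by
$$C_a=Ea^{-1}P_a,\qquad \Gamma_a=(1-E)a^{-1}P_a .$$
We have to show that every $\Gamma_a$ is zero.

Define $\Gamma_s$ for longer words by $\Gamma_{as}=\Gamma_sC_a$, where $s\neq1$ and $as$ is reduced. We have
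$\|v\|^2=\sum_a(\|\Gamma_av\|^2+\|C_av\|^2)$, so induction on $N$ gives $\sum_{1\le|s|\le N}\|\Gamma_sv\|^2\le\|v\|^2$. We may
therefore define
$$\Gamma:V\to\ell^2(G)\otimes H,\qquad \Gamma v=\sum_{s\ne1}\delta_s\otimes\Gamma_sv .$$
Let $G$ act on $\ell^2(G)\otimes H$ by left translation in the first factor only. The vector $\Gamma P_av$ is the part of
$\Gamma v$ supported on words beginning with $a$. Because $P_{a^{-1}}C_a=0$, we obtain
\begin{equation}\label{gam}
\Gamma P_av=\delta_a\otimes\Gamma_av+a\,\Gamma C_av .
\end{equation}

Suppose that $v$ and $w=a^{-1}v$ both lie in $V$. Then $a^{-1}P_av=(1-P_{a^{-1}})w$ lies in $V$, so \eqref{gam} reads
$\Gamma P_av=a\Gamma(1-P_{a^{-1}})w$. Exchanging $(v,a)$ with $(w,a^{-1})$ gives $\Gamma(1-P_a)v=a\Gamma P_{a^{-1}}w$. The sum of
these two identities is $\Gamma v=a\Gamma w$.

It follows that $\Gamma(s\xi_j)=s\Gamma\xi_j$ for $|s|\le d$, so $Y$ annihilates the column $(\Gamma\xi_j)_j$. Since
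$\ell^2(G)\otimes H$ is a multiple of the regular representation, every $\Gamma\xi_j$ is zero. Thus $\Gamma$ vanishes on $X$,
hence on each $P_aX$, hence on $V$. In particular $\Gamma_a=0$.
\end{proof}

\section{Automatic continuity}\label{cont}

Fix a system $V$, a reduced representation $K$, and a module map $\theta:RV\to K$. Our aim is to show that $\theta$ is
bounded. By enlarging $K$ we may assume that it is a boundary representation.

Call $\theta$ \emph{local} if $\theta V_a\subseteq P_aK$ for all $a$. A local map sends $V_s$ into $P_sK$ with norm at most
$\|\theta|_V\|$. The same bound then holds on every $L_N(V)$, so local maps are bounded. To measure the failure of locality,
put
$$x_a=\theta|_{V_a},\qquad z_a=(1-P_a)x_a,\qquad y_a=az_{a^{-1}}:V_{a^{-1}}\to P_aK .$$
Relation \eqref{rel} becomes
\begin{equation}\label{xrel}
a^{-1}x_a=\sum_bx_bT_{ba}.
\end{equation}
Let $\widehat V=\bigoplus_c\widehat V_c$, where $\widehat V_c$ is a copy of $V_{c^{-1}}$. Let $U_c:\widehat V_c\to V$ be the
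isometry $v\mapsto cv$, and put $U_{bc}=P_bU_c=T_{bc^{-1}}$, so that $U_{cc}=0$. We assemble the maps $z_a$, $y_c$ and $U_c$
into operators $z:V\to K$, $y:\widehat V\to K$ and $U:\widehat V\to V$.

A family $(\rho_a)$ of positive semidefinite operators on the spaces $V_a$ is \emph{stationary} if
$\rho_b=\sum_aT_{ba}\rho_aT_{ba}^*$ for all $b$. For operators, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lem}\label{twin} We have $z=yU^*$. The range $W$ of $y$ is a system in $K$, with $W_c=\ran y_c$. The operators
$\sigma_a=z_a^*z_a=y_{a^{-1}}^*y_{a^{-1}}$ form a stationary family.
\end{lem}

\begin{proof} Take $a=c^{-1}$ in \eqref{xrel} and apply $P_c$. By \eqref{proj} the result is $y_c=P_czU_c$. Therefore
$$\sum_c\|P_czU_c\|_2^2=\sum_c\|y_c\|_2^2=\|z\|_2^2=\sum_c\|P_cz\|_2^2 .$$
Since $U_c$ is an isometry, each term on the far left is at most the corresponding term on the far right. So they are
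equal, and $P_cz$ vanishes on the orthogonal complement of $\ran U_c$. That is, $P_cz=P_czU_cU_c^*=y_cU_c^*$. Summing over $c$
gives $z=yU^*$.

Now $c^{-1}y_c=z_{c^{-1}}$ has range in $W$, so $W$ is a system. The $y_c$ have orthogonal ranges, so
$z_b^*z_b=\sum_cU_{bc}y_c^*y_cU_{bc}^*$, which says that $\sigma$ is stationary.
\end{proof}

A nonzero system is \emph{minimal} if it contains no smaller nonzero system.

\begin{lem}\label{PF} A minimal system has a nonzero stationary family. This family is unique up to a positive scalar, and
all of its members are invertible.
\end{lem}

\begin{proof} The map $(\rho_a)_a\mapsto(\sum_aT_{ba}\rho_aT_{ba}^*)_b$ preserves positivity and $\sum_a\tr\rho_a$. So it has a
nonzero positive fixed point, by Brouwer's theorem. If $\rho$ is stationary then $T_{ba}\ran\rho_a\subseteq\ran\rho_b$. Thus
$\bigoplus_a\ran\rho_a$ is a system, and must be $0$ or $V$. Given two nonzero stationary families $\rho$ and $\rho'$, take the
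largest $\kappa$ with $\rho-\kappa\rho'\ge0$. This difference is stationary and has a noninvertible member, so it is zero.
\end{proof}

\begin{lem}\label{minimal} If $V$ is minimal, then $\theta$ is the sum of a local module map and a scalar multiple of an
isometric one. In particular, $\theta$ is bounded.
\end{lem}

\begin{proof} Subtracting a local module map from $\theta$ does not change $z$, $y$ or $W$. We will do this twice.

\medskip
1. We first arrange that $\theta V\subseteq W$. The projection $F$ of $K$ onto $W$ commutes with each $P_a$. Put
$w_a=(1-F)x_a$. Since $\ran z_a\subseteq W$, the range of $w_a$ lies in $P_aK$. The operator
$$a^{-1}Fx_a=a^{-1}P_aFx_a+y_{a^{-1}}$$
has range in $W$, so applying $1-F$ to \eqref{xrel} gives
$$(1-F)a^{-1}w_a=\sum_bw_bT_{ba}.$$
Take $\rho$ from Lemma \ref{PF}. The $w_b$ have orthogonal ranges, so
$$\sum_a\|(1-F)a^{-1}w_a\rho_a^{1/2}\|_2^2=\sum_{a,b}\tr(w_bT_{ba}\rho_aT_{ba}^*w_b^*)
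=\sum_b\|b^{-1}w_b\rho_b^{1/2}\|_2^2 .$$
As $\rho_a$ is invertible, this forces $Fa^{-1}w_a=0$. The $w_a$ therefore satisfy \eqref{xrel}, and by Lemma \ref{present}(b)
they define a local module map. We subtract it from $\theta$.

If $z=0$, then $W=0$ and nothing is left. Otherwise every $\sigma_a$ is invertible, by Lemmas \ref{twin} and \ref{PF}, so
$y:\widehat V\to W$ is bijective. Write $P_ax_a=y_aQ_a$ with $Q_a:V_a\to\widehat V_a=V_{a^{-1}}$, and let
$Q=\bigoplus_aQ_a$. Then
$$\theta|_V=yJ,\qquad\text{where } J=Q+U^*:V\to\widehat V .$$

\medskip
2. Next we arrange that $Q_a^*=-Q_{a^{-1}}$. For an arbitrary family of maps $Q_a:V_a\to V_{a^{-1}}$, relation \eqref{xrel}
for $y(Q+U^*)$, with $a=b^{-1}$, reads
$$z_bQ_{b^{-1}}+y_b=y(Q+U^*)U_b .$$
Both sides have $P_b$-component $y_b$. Taking the other components and cancelling the injective map $y_c$, we find that
\eqref{xrel} is equivalent to
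\begin{equation}\label{Qeq}
U_{bc}^*Q_{b^{-1}}-Q_cU_{cb}=U_c^*U_b\qquad(b\ne c).
\end{equation}
Take adjoints in \eqref{Qeq} and exchange $b$ with $c$. The result says that $Q'_a=-Q_{a^{-1}}^*$ is another solution. Hence
$(Q+Q')/2$ is a solution too. It has the required symmetry, and the module map it defines differs from $\theta$ by a local
one. We replace $\theta$ by this map.

\medskip
3. We now show that $\theta|_V$ is a multiple of a unitary from $V$ onto $W$. For $b\ne c$, the $(c,b)$ block of $JJ^*$ is
$$Q_cU_{cb}+U_{bc}^*Q_b^*+U_c^*U_b ,$$
which vanishes by \eqref{Qeq} and the symmetry of $Q$. The $(c,c)$ block is $1+Q_cQ_c^*$. Since $\dim V=\dim\widehat V$, it
follows that $J$ is invertible and that $J^*BJ=1$, where $B$ is block diagonal with $B_c=(1+Q_cQ_c^*)^{-1}$.

Put $\tau_a=(1+Q_a^*Q_a)^{-1}$. Then $B_c=\tau_{c^{-1}}$ and $Q_a^*B_aQ_a=1-\tau_a$. The $(a,a)$ block of $J^*BJ=1$ is
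$$1=Q_a^*B_aQ_a+\sum_cU_{ac}B_cU_{ac}^*=1-\tau_a+\sum_bT_{ab}\tau_bT_{ab}^* .$$
So $\tau$ is stationary, and Lemma \ref{PF} gives $\sigma=\kappa\tau$ for some $\kappa>0$. This means $y^*y=\kappa B$, and hence
$(yJ)^*(yJ)=\kappa$. After dividing by $\sqrt\kappa$, the map $\theta$ takes $V$ isometrically onto $W$.

\medskip
4. Since $x_a=y_aQ_a+ay_{a^{-1}}$, we have $\theta V_a\subseteq W(a)$. Consequently
$\theta(aV_{a^{-1}})\subseteq aW(a^{-1})=W(a)$ as well. The spaces $V(a)$ and $W(a)$ both have dimension
$\dim V_a+\dim V_{a^{-1}}$, so $\theta V(a)=W(a)$. By part 3, $\theta D_a=W\ominus W(a)$. Thus $\theta$ takes each summand in the
orthogonal decomposition of $RV$ from Lemma \ref{present}(a) isometrically onto the corresponding summand of $RW$. It is
therefore an isometry.
\end{proof}

To remove minimality we use Haagerup's inequality \cite{Haagerup}: if $f\in R$ is supported on words of length $N$, then its
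norm in $C^*_r(G)$ is at most $(N+1)\|f\|_{\ell^2}$.

\begin{prop}\label{bounded} For every system $V$, each module map $\theta$ from $RV$ to a reduced representation is bounded.
\end{prop}

\begin{proof} We use induction on $\dim V$, the case $V=0$ being trivial. Choose a minimal system $V^0\subseteq V$, and let $E$
be the projection onto $H^0=\overline{RV^0}$. It commutes with $G$ and with $C(\Omega)$. By Lemma \ref{minimal}, the restriction
of $\theta$ to $RV^0$ extends to an intertwiner $S$ on $H^0$. Replacing $\theta$ by $\theta-SE$, we may assume that
$\theta V^0=0$.

We claim that $\theta$ then vanishes on the system $V^1=V\cap H^0$. For $v$ in $V^1$ and $N\geq0$, let $d_N(v)$ be the distance
from $v$ to $L_{N+1}(V^0)$. By Lemma \ref{present}(a) we can write $v=\sum sv_{sa}$, where $v_{sa}\in V^1_a$ and $sa$ runs over
the reduced words of length $N+1$. Because $P_{sa}L_{N+m+1}(V^0)=sP_aL_{m+1}(V^0)$, we have
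\begin{equation}\label{dist}
d_{N+m}(v)^2=\sum d_m(v_{sa})^2\qquad(m\ge0).
\end{equation}
The seminorms $d_m$ decrease pointwise to zero on the finite dimensional space $V^1/V^0$, on which $d_0$ is a norm. So
$d_m\le d_0/2$ for some $m$. Then \eqref{dist} gives $d_{N+m}\le d_N/2$, and $d_N(v)$ decays exponentially in $N$.

Let $\{e_i\}$ be an orthonormal basis of $V^1\ominus V^0$. Since $\theta V^0=0$,
$$\theta v=\sum_if_i\,\theta e_i,\qquad\text{where } f_i=\sum_{|s|=N}\Big\langle\sum_av_{sa},e_i\Big\rangle\, s\in R .$$
Here $\sum_i\|f_i\|_{\ell^2}^2=d_N(v)^2$. Haagerup's inequality gives $\|\theta v\|\le(N+1)d_N(v)\sum_i\|\theta e_i\|$, and
letting $N\to\infty$ proves the claim.

Now $V'=(1-E)V$ is a system of smaller dimension. By the claim, the formula $\theta'((1-E)v)=\theta v$ defines a linear map on
$V'$. It satisfies \eqref{rel}, so it extends to a module map on $RV'$, which is bounded by induction. Finally,
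$\theta=\theta'(1-E)$ on $RV$.
\end{proof}

\begin{lem}\label{RVtors} For every system $V$, the module $RV$ is torsion.
\end{lem}

\begin{proof} By Lemma \ref{present}(b) and \eqref{hom}, it is enough to show that each module map $\theta:RV\to\ell^2(G)$ is
zero. Since $\theta$ is bounded, there is $\eta$ in $\overline{RV}$ with $(\theta v)(1)=\langle v,\eta\rangle$ for all $v$ in
$RV$. Let $\{e_i\}$ be a union of orthonormal bases of the spaces $V_a$, and let $\eta_N$ be the projection of $\eta$ on
$L_{N+1}(V)$. Then
$$\|\eta_N\|^2\le\sum_i\sum_{|s|=N}|\langle se_i,\eta\rangle|^2=\sum_i\sum_{|s|=N}|(\theta e_i)(s^{-1})|^2\longrightarrow0 .$$
But $\eta_N\to\eta$, so $\eta=0$. Hence $(\theta v)(s^{-1})=\langle sv,\eta\rangle=0$ for all $s$ and $v$.
\end{proof}

\section{Pure eigenstates}\label{pure}

We now use freely the fact that kernels, images and cokernels of maps between torsion modules are torsion; see (F2) in the
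appendix. A nonzero torsion module is \emph{atomic} if its only torsion submodules are $0$ and itself. A torsion module is
\emph{negligible} if it has no nonzero module map into any reduced representation.

\begin{lem}\label{image} The image of a torsion module under a module map into a reduced representation $H$ is torsion. If $H$
is a boundary representation, the image lies in $RV$ for some system $V\subseteq H$. The sum and the intersection of two torsion
submodules of $H$ are torsion.
\end{lem}

\begin{proof} We may take $H$ to be a boundary representation. By \eqref{hom} and Proposition \ref{finite}, the image lies in
some $RV$. This module is torsion by Lemma \ref{RVtors}, so the image is torsion. For the last statement, $N+N'$ is an image of
$N\oplus N'$, and the kernel of this map is isomorphic to $N\cap N'$.
\end{proof}

\begin{lem}\label{negl} (a) A torsion module $R^k/R^kY$ is negligible if and only if $Y$ is invertible in $M_k(C^*_r(G))$.

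(b) If $N\subseteq N'$ are modules and $N'/N$ is a negligible torsion module, then each module map from $N$ to a reduced
representation extends to $N'$.
\end{lem}

\begin{proof} (a) One direction is clear from \eqref{hom}. Suppose $Y$ is not invertible. Then neither is $Y^*Y$, because
$M_k(C^*_r(G))$ has a faithful trace. So some state vanishes on $Y^*Y$. Its representation acts on $K^k$ for some reduced $K$,
and $Y$ annihilates its cyclic vector.

(b) Present $N'/N$ as $R^k/R^kY$, and lift the generators to a column $m$ over $N'$. The entries of $Ym$ lie in $N$. Given
$\theta:N\to K$, put $\eta=Y^{-1}\theta(Ym)\in K^k$, and send $v+rm$ to $\theta v+r\eta$ for $v\in N$ and $r\in R^k$. If $v+rm=0$,
then $r=r'Y$ for some row $r'$, and $\theta v+r\eta=\theta(v+r'Ym)=0$. So the extension is well defined.
\end{proof}

\begin{thm}\label{auto} Let $H$ and $K$ be reduced representations, and let $N$ be a torsion submodule of $H$. Then every module
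map $\theta:N\to K$ is bounded.
\end{thm}

\begin{proof} By Lemma \ref{image} we may assume that $H=\overline{RV}$ for a system $V$. Let $E$ be the projection onto
$\overline N$. The module $N'=N\oplus(1-E)RV$ is dense in $H$. By Lemma \ref{image} it is torsion, and it lies in $RV'$ for some
system $V'\subseteq H$. A module map from $RV'$ to a reduced representation is bounded by Proposition \ref{bounded}, so it is
zero if it vanishes on $N'$. Thus $RV'/N'$ is negligible. Extend $\theta$ to $N'$ by zero on the second summand, and then to $RV'$
by Lemma \ref{negl}(b). The extension is bounded, again by Proposition \ref{bounded}.
\end{proof}

\begin{lem}\label{absorb} Let $N$ and $N'$ be torsion submodules of a reduced representation, with $N'\subseteq\overline N$. Then
$N'/(N\cap N')$ is negligible. If $N'$ is atomic, then $N'\subseteq N$.
\end{lem}

\begin{proof} The quotient is isomorphic to $(N+N')/N$. A module map from $N+N'$ to a reduced representation is bounded by Theorem
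\ref{auto}, so it is zero if it vanishes on $N$. This proves the first statement. If $N'$ is atomic, then $N\cap N'$ is $0$ or
$N'$. The first case would make $N'$ negligible, which is impossible for a nonzero submodule of a reduced representation.
\end{proof}

Let $M$ be atomic and not negligible. A nonzero module map from $M$ to a reduced representation has torsion image, hence torsion
kernel, and so it is injective. Fix one such embedding, and let $H_M$ be the closure of $M$ in it.

\begin{prop}\label{HM} (a) The representation $H_M$ is irreducible, and $M$ is its only atomic submodule.

(b) Each nonzero module map from $M$ to a reduced representation extends to a scalar multiple of an isometric intertwiner on $H_M$.

(c) The representations $H_M$ and $H_{M'}$ are unitarily equivalent if and only if $M\cong M'$.
\end{prop}

\begin{proof} By Lemma \ref{absorb}, an atomic submodule of $H_M$ lies in $M$, and so equals $M$. Let $E$ be a nonzero projection on
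$H_M$ commuting with $G$. Then $EM$ is nonzero, hence isomorphic to $M$, hence equal to $M$. So $E=1$, which proves (a). Part (b)
follows from Theorem \ref{auto} and Schur's lemma. In (c), one direction follows from (a) and the other from (b).
\end{proof}

In view of \eqref{hom}, the next result is the finiteness theorem for matrices. Write $[N:M]$ for the multiplicity of an atomic
module $M$ as a composition factor of a torsion module $N$.

\begin{thm}\label{matrix} Let $N$ be a torsion module. The closure of any image of $N$ in a reduced representation is a finite direct
sum of representations $H_M$ with $[N:M]>0$. Moreover,
$$\dim\Hom(N,H_M)\le[N:M]$$
for every atomic $M$ that is not negligible.
\end{thm}

\begin{proof} We use induction on the length of the image $N'$, whose composition factors are among those of $N$. If $N'\neq0$, choose
an atomic $M\subseteq N'$, and let $E$ be the projection onto $\overline M\cong H_M$. Then
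$\overline{N'}=\overline M\oplus\overline{(1-E)N'}$, and $(1-E)N'$ is an image of the shorter module $N'/M$. This proves the first
statement.

For atomic $M'$, Proposition \ref{HM} shows that $\Hom(M',H_M)$ has dimension one if $M'\cong M$, and is zero otherwise. The
inequality follows by applying the left exact functor $\Hom(\,\cdot\,,H_M)$ along a composition series of $N$.
\end{proof}

Finite dimensionality of the kernels is not yet enough for Theorem \ref{main}, since a two-dimensional kernel in one irreducible
representation would produce infinitely many pure states. Lemma \ref{square} in the appendix is what excludes this for scalar $Y$.

\begin{proof}[Proof of Theorem \ref{main}] (a) By Lemmas \ref{cyclic} and \ref{negl}, a nonzero $p$ is a singular atom exactly when
$M=R/Rp$ is atomic and not negligible. Let $\xi_p\in H_M$ be the class of $1$, scaled to have norm one. If $\xi$ is a unit vector in
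a reduced representation and $p\xi=0$, then $\xi_p\mapsto\xi$ defines a module map on $M$. By Proposition \ref{HM}(b) this map is
isometric, so $\xi$ and $\xi_p$ give the same state. Purity and the criterion for equivalence are parts (a) and (c) of that
proposition.

(b) Suppose that $\ker\pi(Y)\ne0$. By Theorem \ref{matrix} applied to $R/RY$, we may assume that $\pi$ acts on some $H_M$. Suppose the
kernel contains independent vectors $\xi_1$ and $\xi_2$. Then $N=R(\xi_1,\xi_2)$ is a cyclic torsion submodule of $H_M\oplus H_M$. It is
dense, because the commutant of $G$ on $H_M\oplus H_M$ is $M_2(\C)$ and no nonzero scalar matrix annihilates $(\xi_1,\xi_2)$. By Lemma
\ref{absorb}, $N$ contains $M\oplus0$ and $0\oplus M$. Then $M\oplus M$ is cyclic by Lemma \ref{cyclic}, contrary to Lemma \ref{square}.
So the kernel is spanned by one vector $\xi$.

The torsion module $R\xi$ is dense in $H_M$, and so is $M$. Two applications of Lemma \ref{absorb} show that $M\subseteq R\xi$ and that
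$R\xi/M$ is negligible. By Lemma \ref{principal}, the annihilator of $\xi$ is $RB$ for some $B$, and thus $Y=CB$. By Lemma \ref{cyclic},
there is a factorization $B=pZ$ with $M=RZ\xi\cong R/Rp$ and $R\xi/M\cong R/RZ$. Hence $p$ is a singular atom, $\pi\cong\pi_p$, and $Z$
is invertible in $C^*_r(G)$. Conversely, for any factorization $Y=CpZ$ of the stated kind, $\pi_p(Y)$ annihilates $\pi_p(Z)^{-1}\xi_p$.

(c) The composition factors of $R/RY$ are the modules $R/Rp_i$. By Theorem \ref{matrix}, an irreducible reduced representation in which
$Y$ has nonzero kernel is equivalent to $\pi_{p_i}$ for some singular $p_i$. By (b), each such equivalence class contributes exactly one
pure state to $\Sigma(Y)$. Together with (a), this gives the bound on the number of pure states.

If $\phi\in\Sigma(Y)$, then by Theorem \ref{matrix} its representation is a finite direct sum of irreducible ones. Each component of
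the cyclic vector is annihilated by $Y$, so $\phi$ is a convex combination of the pure states just found. These are affinely independent
because their representations are pairwise inequivalent.
\end{proof}

\section{Further observations}\label{further}

We begin with the application to the generators. Recall that $G$ admits a bi-invariant total order. It follows that the units of $R$ are
the nonzero scalar multiples of group elements, and that no $s\neq1$ in $G$ is conjugate to $s^{-1}$.

\begin{proof}[Proof of Theorem \ref{linear}] The element $Y=X-\lambda$ is nonzero and singular. By Theorem \ref{main}(a), it suffices to
show that it is an atom. Assume that $u=u_1$ is involved in $X$, and grade $R$ by the exponent sum of $u$. The homogeneous decomposition
of $Y$ is
$$Y=c_1u+Y_0+d_1u^{-1},$$
where $Y_0$ is supported on $G'=\langle u_2,\ldots,u_n\rangle$. Since $R$ is a domain, the top component of a product is the product of
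the top components, and likewise at the bottom.

Let $Y=BC$. At least one extreme component of $Y$ is a unit, so if $B$ or $C$ is homogeneous, that factor is a unit. Suppose neither is
homogeneous. Then $c_1d_1\ne0$, each factor has exactly two components, in adjacent degrees, and all four components are units. After
moving a unit from one factor to the other, we have
$$B=u+\alpha s,\qquad C=c_1+\beta s^{-1}u^{-1},\qquad Y_0=c_1\alpha s+\beta us^{-1}u^{-1},$$
with $s\in G$ and $\alpha\beta=d_1$. If $s=1$, then $X$ involves only one generator while $d_1\neq0$, which is excluded. If $s\ne1$, then
$s$ and $us^{-1}u^{-1}$ are distinct, so both lie in $G'$. This is impossible, since $G'\cap uG'u^{-1}=\{1\}$.
\end{proof}

Paschke asked in \cite{P1} whether a reduced eigenstate of $\sum(u_i+u_i^{-1})$ has to be radial. It does: the spherical functions of
\cite{FTP} supply a radial reduced eigenstate at each point of the spectrum, and Theorem \ref{linear} says there is no other. He also
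suggested in \cite[Section 5]{P2} that the representations constructed there are classified by the vector $(c_i/\lambda)_i$. The next
proposition confirms this.

\begin{prop} Let $p=\sum c_iu_i-\lambda$ and $p'=\sum c_i'u_i-\lambda'$ be nonzero and singular. Then $\pi_p\cong\pi_{p'}$ if and only if
$p'$ is a scalar multiple of $p$.
\end{prop}

\begin{proof} Both elements are atoms, as we have just seen. Suppose $\pi_p\cong\pi_{p'}$, so that $R/Rp\cong R/Rp'$. For $\zeta$ in
$(\C\setminus\{0\})^n$, let $\C_\zeta$ be the one-dimensional module on which $u_i$ acts as $\zeta_i$. Then $\Hom(R/Rp,\C_\zeta)\ne0$
exactly when $\sum c_i\zeta_i=\lambda$. As $p$ has at least two nonzero terms, this equation defines a hyperplane in $\C^n$ that is not a
coordinate hyperplane, so the points with no zero coordinate are dense in it. Hence $p$ and $p'$ define the same hyperplane and are
proportional. The converse is clear.
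\end{proof}

The bound in Theorem \ref{main}(c) is attained for every $r$. Take $Y=\prod_{j=1}^r(u_1-\zeta_j)$, with distinct $\zeta_j$ of modulus one.
The factors commute, so each of them contributes its own pure state.

We record one more consequence, which has no counterpart for $C^*(G)$, as the trivial representation shows.

\begin{prop} If $\phi$ is any state of $C^*_r(G)$, then $\{Y\in R:\phi(Y^*Y)=0\}$ is a principal left ideal of $R$. Thus elements of $R$
that have a reduced $0$-eigenstate in common have a singular right factor in common.
\end{prop}

\begin{proof} The ideal is the annihilator of the cyclic vector $\xi$ of $\phi$. If it contains some $Y\neq0$, then $R\xi$ is an image of
$R/RY$, and so is torsion by Lemma \ref{image}. Now apply Lemma \ref{principal}.
\end{proof}

\section{Appendix --- torsion modules}\label{app}

A $k\times k$ matrix over a ring is \emph{full} if it is not the product of a $k\times(k-1)$ matrix and a $(k-1)\times k$ matrix. We rely
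on three published facts.

\begin{itemize}
\item[(F1)] For every field $\mathbb F$, the group algebra $\mathbb FG$ is a free ideal ring. That is, every one-sided ideal is a free
module, and free modules have a well-defined rank. In particular it is a domain. See \cite{Lewin} or \cite[7.11.8]{Cohn}.

\item[(F2)] Over a free ideal ring, consider the modules presented by full matrices, which Cohn calls torsion modules. This class is closed
under finite direct sums, and under kernels, images and cokernels of module maps between its members. Each member satisfies both chain
conditions on torsion submodules. So it has a finite composition series with atomic factors, and the Jordan--H\"older theorem holds.
Every nonzero nonunit of the ring is a product of atoms. See \cite[Section 3.2]{Cohn}.

\item[(F3)] The division closure of $R$ in the algebra of operators affiliated with the von Neumann algebra of $G$ is the universal field
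of fractions of $R$ \cite[p.~573]{Linnell}. Over this division ring, a square matrix with entries in $R$ is invertible exactly when it is
full.
\end{itemize}

By (F3), a square matrix over $R$ is full if and only if it is injective on $\ell^2(G)^k$, and in that case its rows are left linearly
independent. So the torsion modules of Section \ref{intro} are those of (F2).

\begin{lem}\label{principal} Let $S=\mathbb FG$, and let $M=S^k/S^kY$, where $Y$ is a square matrix with left linearly independent rows. If
$m$ generates $M$, then the annihilator of $m$ is $SB$ for some $B\neq0$.
\end{lem}

\begin{proof} Call the annihilator $I$. Schanuel's lemma gives $I\oplus S^k\cong S^kY\oplus S\cong S^{k+1}$. By (F1), $I$ is free of rank
one.
\end{proof}

\begin{lem}\label{cyclic} Let $0\ne Y\in R$. The torsion submodules of $R/RY$ are exactly the modules $RZ/RY$ arising from factorizations
$Y=CZ$, and $RZ/RY\cong R/RC$. In particular, torsion submodules of cyclic torsion modules are cyclic, and $R/RY$ is atomic if and only if
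$Y$ is an atom.
\end{lem}

\begin{proof} The quotient of $R/RY$ by a torsion submodule is torsion, and is generated by the class of $1$. By Lemma \ref{principal}, the
submodule is $RZ/RY$ for some $Z$ with $Y\in RZ$. If $Y=CZ$, then right multiplication by $Z$ induces an isomorphism $R/RC\to RZ/RY$, since
$R$ is a domain. The remaining statements follow from this and Lemma \ref{principal}, because $R/RC=0$ only when $C$ is a unit.
\end{proof}

\begin{lem}\label{square} If $M$ is a nonzero torsion module, then $M\oplus M$ is not cyclic.
\end{lem}

\begin{proof} Suppose that $(m_1,m_2)$ generates $M\oplus M$. By Lemma \ref{principal}, some nonzero $Y$ in $R$ annihilates both $m_1$ and
$m_2$. Let $t$ be an indeterminate, and put $S=\C(t)G$ and $\widetilde M=\C(t)\otimes_\C M$. Extension of scalars is exact, so
$\widetilde M$ is presented over $S$ by a square matrix with independent rows.

The element $m=m_2-tm_1$ generates $\widetilde M$. Indeed, for each $v$ in $M$ there is $r$ in $R$ with $rm_1=0$ and $rm_2=v$. By Lemma
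\ref{principal}, the annihilator of $m$ is $SB$ for some $B$, and so $Y=CB$ with $C$ in $S$.

Multiply $B$ and $C$ by rational functions so that the coefficients of each are polynomials in $t$ with no common zero. Then
$$f(t)Y=C(t)B(t)$$
for some polynomial $f$. At each complex value of $t$, the right side is a product of two nonzero elements of the domain $R$. So $f$ has no
zeros, and is a nonzero constant. Degrees in $t$ add in $R[t]$, so $B$ lies in $R$. The equation $B(m_2-tm_1)=0$ now gives $Bm_1=0$. Thus
every element of $S$ that annihilates $m$ also annihilates $m_1$.

Finally, choose $v\ne0$ in $M$, and $r,r'$ in $R$ with $r(m_1,m_2)=(v,0)$ and $r'(m_1,m_2)=(0,v)$. Then $(r+tr')m=-tv+tv=0$, whereas
$(r+tr')m_1=v$. This is a contradiction.
\end{proof}

\end{document}
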